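\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\p{\partial}
\def\act{\triangleright}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\CC{{\cal C}} \def\CF{{\cal F}} \def\CI{{\cal I}}
\def\CP{{\cal P}} \def\CR{{\cal R}}
\def\E{\mathbb{E}}
\def\fg{{\mathfrak g}} \def\ff{{\mathfrak f}}
\def\id{{\rm id}}
\def\ve{\varepsilon}
\def\pl{\square}

\title{Non-abelian Twist Quantization of String\\
and Non-constant $B$ Field Background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asakawa, Mori and Watamura obtained the twisted Poincar\'e symmetry of the
Moyal space from the twist quantization of the open string in a constant $B$
field. Here their result is extended to every Drinfeld twist of the Poincar\'e
algebra. The backgrounds are the Yang--Baxter deformations of flat space, in
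which the worldsheet theory is interacting. We show that any local
regularization of the interaction which preserves a flatness Ward identity
gives boundary correlation functions equal to the free ones acted on by a
Drinfeld twist. This holds to all orders in the deformation, exactly in
$\alpha'$, on the disk and in all planar loop diagrams. Such a regularization
exists if and only if the classical Yang--Baxter equation holds. We construct
one from a plaquette action, whose Feynman diagrams compute the twist, and a
second one which realizes any prescribed twist.
\end{abstract}

\section{Introduction}

Open strings in a constant $B$ field are the standard source of noncommutative
geometry in string theory \cite{CH,Schomerus,SW}. Once their boundary
correlation functions are written with the open string metric, the remaining
effect of $B$ is a Moyal phase. This phase is a Drinfeld twist, and the Moyal
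space accordingly carries a twisted Poincar\'e symmetry \cite{Oeckl,CKNT}.

Asakawa, Mori and Watamura formulated the quantization of the string itself as
a twist \cite{AMW1}. In Ref.\cite{AMW2} they decomposed this twist, for constant
$B$, into a quantization $\CF_S$ with the open string metric and a deformation
$\CF_A$. On the boundary of the disk $\CF_A$ reduces to the Moyal twist, which
explains the twisted Poincar\'e symmetry from the worldsheet. Their argument
splits a propagator into two parts, so it needs a free worldsheet theory and
gives only abelian twists. They asked whether non-constant backgrounds have a
similar description by a possibly non-abelian twist.

The Poincar\'e algebra has many other twists, since every antisymmetric
solution $r$ of the classical Yang--Baxter equation (CYBE) can be quantized
\cite{Drinfeld}. The same $r$ defines a curved background, the homogeneous
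Yang--Baxter deformation \cite{Klimcik,KMY}. Van Tongeren conjectured that the
corresponding D-brane theory is noncommutative, with the twist determined by $r$
\cite{vT1,vT2}; see also Ref.\cite{Araujo}. Field theories of this type have
been constructed in Refs.\cite{MvT,BM}.

On the worldsheet side, the twisted symmetry of these models is understood
classically \cite{Vicedo,vT1,BDM}. They can be described by gauging
\cite{HT,BW}, and the resulting path integral has been studied in
Refs.\cite{DNP,Du}, with an exact dressing of the worldsheet S-matrix for
commuting currents. Open string correlation functions are known to produce the
twist in Melvin backgrounds, where it is abelian \cite{DHH}. For more general
bivectors there are low-order expansions in weakly curved backgrounds
\cite{CS,HKK} and a second-order computation in the topological B-model
\cite{CGV}. The Poisson $\sigma$ model gives a star product to all orders
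\cite{CF}, but it contains neither a metric nor string excitations. To our
knowledge, a general non-abelian twist has not been derived from string
correlation functions at finite $\alpha'$.

In this paper we give such a derivation for all Yang--Baxter deformations of
flat space. For arbitrary boundary vertex operators at $t_1>\dots>t_n$ we obtain
\be
\langle V_1(t_1)\cdots V_n(t_n)\rangle_1
=\big\langle J^{(n)}\act(V_1\otimes\dots\otimes V_n)\big\rangle_S .
\label{main}
\ee
The left side belongs to the interacting $\sigma$ model and the right side to
the free string. The element $J^{(n)}$ is the $n$-fold iterate of the inverse
$J=\CF^{-1}$ of a twist with classical limit $r$. The equality is one of formal
power series in the deformation parameter, with coefficients exact in
$\alpha'$. It remains true when any number of holes is added to the disk.

An interacting model has to be regularized, and we take this as part of the
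problem. We first show that locality and one Ward identity force (\ref{main}),
including the cocycle condition for $J$. We then prove this Ward identity for a
lattice version of the classical action, in which no twist is put in. Finally we
show that every twist can occur.

The plan of the paper is the following. Section \ref{sec:free} collects the
facts about the free string and about twists that we use. In section
\ref{sec:model} we define the model, state the results precisely and derive
(\ref{main}). The two regularizations are constructed in section
\ref{sec:reg}. Section \ref{sec:phys} describes the resulting decomposition of
the worldsheet twist and the twisted Poincar\'e symmetry, and section
\ref{sec:concl} discusses the scope of the results.

\section{Hopf algebra and the free string}\label{sec:free}

\subsection{Quantization with the open string metric}

We consider the bosonic string on a space-filling D-brane. The worldsheet
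$\Sigma$ is the upper half plane, from which finitely many disjoint disks may be
removed. Open string vertex operators are inserted on the real axis, so these
are the planar diagrams.

Let $G_{\mu\nu}$ be a constant metric and $G_S^{\mu\nu}(z,w)$ its Neumann
propagator, normalized by $G_S^{\mu\nu}=-2\alpha'G^{\mu\nu}\ln|z|+o(1)$ as
$z\to\infty$. Without holes its boundary value is
$-\alpha'G^{\mu\nu}\ln(s-t)^2$, as in Ref.\cite{AMW2}. Wick contraction is the
action of the inverse of
\be
\CF_S=\exp\Big(-\int\! d^2z\!\int\! d^2w\,G_S^{\mu\nu}(z,w)
\frac{\delta}{\delta X^\mu(z)}\otimes\frac{\delta}{\delta X^\nu(w)}\Big).
\ee
A vertex operator $V(t)$ is a polynomial in $X$ and its derivatives times
$e^{ik\cdot X}$, with the logarithmic singularity of its self-contractions
subtracted. The symbol $\langle\cdots\rangle_S$ means that all contractions are
performed and $X$ is then set equal to a constant $x$. We keep this zero mode as
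a variable.

Let $\CP'$ be the Poincar\'e algebra of $G_{\mu\nu}$. Its elements
$e_a=k_a^\mu(x)\p_\mu$ satisfy $[e_a,e_b]=f_{ab}{}^ce_c$. The group acts on the
target from the right, and on vertex operators by
$(\Lambda\act V)[X]=V[X\cdot\Lambda]$. This action commutes with the
subtraction. Writing $\Delta^{(n)}$ for the coproduct with $n$ outputs, we have
\be
\xi\,\langle V_1\cdots V_n\rangle_S
=\big\langle\Delta^{(n)}(\xi)\act(V_1\otimes\dots\otimes V_n)\big\rangle_S ,
\qquad \xi\in\CP',
\label{global}
\ee
where $\xi$ on the left acts on $x$.

\subsection{Twists of the Poincar\'e algebra}

Let $\fg$ be a subalgebra of $\CP'$, possibly $\CP'$ itself. A twist is a
counital element $\CF\in(U(\fg)\otimes U(\fg))[[\lambda]]$ whose inverse
$J=1+\lambda J_1+\cdots$ satisfies
\be
(\Delta\otimes\id)J\cdot(J\otimes1)=(\id\otimes\Delta)J\cdot(1\otimes J).
\label{cocycle}
\ee
We also call $J$ a twist. Its iterates are $J^{(1)}=1$ and
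$J^{(n)}=(\id\otimes\Delta^{(n-1)})J\cdot(1\otimes J^{(n-1)})$. By
(\ref{cocycle}) they do not depend on the bracketing: for any block of $p$
consecutive factors,
\be
J^{(n)}=(\id\otimes\Delta^{(p)}\otimes\id)J^{(n-p+1)}\cdot
(1\otimes J^{(p)}\otimes1).
\label{fusion}
\ee

We use the following standard facts \cite{Drinfeld}. The classical limit
$r=r^{ab}e_a\otimes e_b\in\wedge^2\fg$ is defined by $J_1-(J_1)_{21}=ir$, and we
take it to be real. Equation (\ref{cocycle}) through order $\lambda^2$ implies
the CYBE
\be
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0 .
\label{CYBE}
\ee
An equivalence $J\to\Delta(u)^{-1}J(u\otimes u)$ brings any twist to the form
$J_1=\frac i2r$. Finally, let $\ff\subset\fg$ be the image of $r$, and define
$\omega$ on $\ff$ by $r^{ab}\omega_{bc}=\delta^a_c$. Then (\ref{CYBE}) holds if
and only if $\ff$ is a subalgebra and $\omega$ is a Lie algebra 2-cocycle.

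Contracting the cocycle identity for $\omega(\,[e_a,e_b],e_d)$ with $r^{ba}$
gives $r^{ba}f_{ab}{}^c\omega_{cd}=-2f_{db}{}^b$, with all indices in $\ff$. We
will need this in the form
\be
r^{ba}f_{ab}{}^c=2r^{ca}\kappa_a,\qquad \kappa_a:={\rm tr}_\ff\,{\rm ad}\,e_a .
\label{trace}
\ee

\section{Twisted Hopf algebra in non-constant $B$ field background}
\label{sec:model}

\subsection{String worldsheet theory}

Take any $r\in\wedge^2\fg$, without assuming (\ref{CYBE}), and define the
background by
\be
\Big(\frac1{g+B}\Big)^{\mu\nu}=G^{\mu\nu}+\frac{\theta^{\mu\nu}(X)}{2\pi\alpha'},
\qquad \theta^{\mu\nu}(X)=\lambda\,r^{ab}k_a^\mu(X)k_b^\nu(X).
\label{background}
\ee
The bivector $\theta$ is at most quadratic in $X$. In general $g$ is curved and
$dB\neq0$. With the sign of $B$ as in Ref.\cite{SW}, the action is
\be
S_1=\frac1{4\pi\alpha'}\int_\Sigma\big(g_{\mu\nu}\,dX^\mu\wedge*dX^\nu
-iB_{\mu\nu}\,dX^\mu\wedge dX^\nu\big).
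\ee
It results from eliminating a one-form $p_\mu$ from the first order action
(cf.\ Ref.\cite{BLN})
\be
\int_\Sigma\big(ip_\mu\wedge dX^\mu+\pi\alpha'G^{\mu\nu}p_\mu\wedge*p_\nu\big)
-W_{\rm cl}[j],\qquad
W_{\rm cl}[j]=\frac{i\lambda}2\int_\Sigma r^{ab}j_a\wedge j_b ,
\label{first}
\ee
where $j_a=k_a^\mu(X)p_\mu$. We quantize (\ref{first}) in powers of $\lambda$ at
fixed $\alpha'$.

The factor $e^{W_{\rm cl}}$ is the average of $\exp(i\int j_a\wedge A^a)$ over a
Gaussian $\fg$-valued one-form $A$ with a delta function propagator. At fixed
$A$, the integral over $p$ gives
\be
S_G[X,A]=\frac1{4\pi\alpha'}\int_\Sigma G_{\mu\nu}DX^\mu\wedge*DX^\nu,
\qquad DX^\mu=dX^\mu-A^ak_a^\mu(X).
\label{gauged}
\ee
This action is invariant under $X\to X\cdot\Lambda$,
$A\to A^\Lambda=\Lambda^{-1}A\Lambda+\Lambda^{-1}d\Lambda$.

If $r$ solves the CYBE, then $A$ takes values in $\ff$ and has the weight
\be
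\exp\Big(\frac i{2\lambda}\int\omega_{ab}A^a\wedge A^b\Big).
\label{weight}
\ee
This is the gauged description of Refs.\cite{HT,BW,DNP}. Since $\omega$ is a
cocycle, a gauge variation with parameter $c$ supported in the interior changes
the exponent by $-\frac i\lambda\int\omega(c,F_A)$, where $F_A$ is the
curvature. The equations of motion therefore imply $F_A=0$. This is the form in
which the conservation of the Poincar\'e currents survives the deformation, and
it is the Ward identity that we require of the quantum theory.

\subsection{Regularization and statement of the results}

Map the upper half plane conformally onto the unit square $Q$, with coordinates
$(\sigma^1,\sigma^2)$, so that $\infty$ goes to the corner $(0,0)$. We call this
corner the root. Decreasing $t$ corresponds to going clockwise from the root.
Divide $Q$ into plaquettes of side $\ve=1/M$. Vertex operators are placed at
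boundary sites, which become dense as $\ve\to0$. The field $A$ is defined on all
of $Q$, and $j=0$ inside the holes.

Let $\CC$ be the space of smooth $\fg$-valued one-forms on $Q$ which vanish
within distance $\ve/4$ of every site. Gauge transformations $\Lambda=e^c$ are
constant on these neighbourhoods and trivial near the root. All functionals are
formal power series in $A\in\CC$, and in $c$ where it appears.

\paragraph{Free string in an external field.}
For ${\bf V}=V_1\otimes\dots\otimes V_n$ define
\be
Z_A({\bf V})=\big\langle e^{-(S_G[X,A]-S_G[X,0])}\,
V_1(t_1)\cdots V_n(t_n)\big\rangle_S .
\ee
The only property of $Z_A$ that we need is
\be
Z_{A^\Lambda}({\bf V})
=Z_A\big((\Lambda(t_1)\otimes\dots\otimes\Lambda(t_n))\act{\bf V}\big).
\label{covariance}
\ee
The proof is as follows. Since (\ref{gauged}) is quadratic in $X$, its vertices
form closed loops or open chains. The loops give the determinant of the
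covariant Neumann Laplacian. We renormalize it in the usual gauge invariant way,
for example with Pauli--Villars scalars. The chains are finite, because $A$ is
smooth, has compact support on the half plane, and vanishes near the $t_i$.

The chains with one or two ends on vertex operators sum to the classical
solution $X_A$ and the Green function $G_A$ of (\ref{gauged}). Order by order in
$A$, these are uniquely fixed by their differential equations, the covariant
Neumann condition, and the requirement that $X_A-x$ and $G_A$ be of the form
${\rm const}\cdot\ln|z|+o(1)$ at infinity. Gauge transformations preserve these
conditions, so $X_A$ and $G_A$ are covariant. The remaining chains give a scalar
factor whose logarithmic variation is $-\delta_AS_G[X_A,A]$. For a gauge
variation this vanishes by the equation of motion. Finally, $\Lambda$ is a
constant isometry near $t_i$, so it commutes with the subtraction in $V_i$. This
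proves (\ref{covariance}).

Let $h(t)$ be the holonomy of $A$ along a path in $Q$ from the root to $t$,
defined by $dh=hA$. It is a group-like series with values in $U(\fg)$. A flat
$A$ equals $h^{-1}dh$, so (\ref{covariance}) gives
\be
Z_A({\bf V})=\big\langle(h(t_1)\otimes\dots\otimes h(t_n))\act{\bf V}
\big\rangle_S\qquad\text{if }F_A=0 .
\label{flatZ}
\ee

\paragraph{Admissible regularizations.}
We replace $W_{\rm cl}$ by a point-split interaction
$W=\sum_{N\ge1}\lambda^NW_N$ depending on $\ve$. Each $W_N$ is a finite sum of
monomials $\prod_{k=1}^m(i\int j\wedge w_k)$, with $m\geq1$ and $w_k$ in the
complexification of $\CC$. The corresponding average over $A$ is
\be
\E[\Phi]=e^W\Phi\big|_{A=0},
\ee
where each factor $i\int j\wedge w$ acts as the derivative in the direction $w$.
Thus $\E[e^{i\int j\wedge A}]=e^{W[j]}$, and the regularized path integral of
(\ref{first}) is $\E[Z_A({\bf V})]$. We call $W$ admissible if it has the
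following properties.
\begin{itemize}
\item[i)] {\it Locality.} For each $N$ there is a constant $c_N$, independent of
$\ve$, such that the supports of the $w_k$ in any monomial of $W_N$ lie in a set
of diameter $c_N\ve$. The degree $m$, the numbers $\ve\sup|w_k|$, and the number
of monomials meeting a given plaquette are also at most $c_N$.
\item[ii)] {\it Classical limit.} $W_1$ has degree at most two, and the quadratic
part of $\lambda W_1[j]$ tends to $W_{\rm cl}[j]$ as $\ve\to0$ for smooth $j$.
\item[iii)] {\it Ward identity.} $\E[\Phi]=0$ for every $\Phi$ which vanishes on
flat connections and is invariant under the gauge transformations that are
trivial at the boundary sites.
\end{itemize}
By i), the terms of degree $m$ are $O(\ve^{m-2})$ for smooth $j$. Apart from
$W_{\rm cl}$, only linear terms and quadratic terms of order $\lambda^2$ or
higher can survive as $\ve\to0$. At fixed $g$ and $B$ we have
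$\lambda\sim\alpha'$ and $j\sim1/\alpha'$, so these terms are of higher order in
$\alpha'$ than the classical action. They are local counterterms.

Define
\be
K(t_1,\dots,t_n)=\E[h(t_1)\otimes\dots\otimes h(t_n)]
\in U(\fg)^{\otimes n}[[\lambda]].
\label{K}
\ee
By iii), applied to the difference of two choices, $K$ does not depend on the
paths. We use the one-point function $K(t)$ to renormalize each vertex operator
multiplicatively, and set
\be
\langle V_1(t_1)\cdots V_n(t_n)\rangle_1:=
\E\Big[Z_A\big(K(t_1)^{-1}\act V_1\otimes\dots\otimes
K(t_n)^{-1}\act V_n\big)\Big].
\label{def1}
\ee
As for the normal ordering of Ref.\cite{AMW2}, this choice leaves the
expectation value of a single vertex operator unchanged.

\paragraph{Results.}
Fix an order $N$ and an integer $c\ge\max(c_1,\dots,c_N)$, and put
$\ell=4(N+1)c$. We call $t_1>\dots>t_n$ separated if these sites and the root are
at mutual distance at least $\ell\ve$ along $\p Q$. Points which stay distinct
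as $\ve\to0$ are eventually separated.
\begin{itemize}
\item[(A)] {\it Let $W$ be admissible and $\ve$ small. There is a twist $J$
modulo $\lambda^{N+1}$ such that (\ref{main}) holds modulo $\lambda^{N+1}$ for
all separated insertions. It depends only on $W$, and not on $n$, the $t_i$, the
$V_i$ or the holes. Its classical limit tends to $r$ as $\ve\to0$.}
\item[(B)] {\it An admissible regularization exists if and only if $r$ solves the
CYBE. One is given by the plaquette action (\ref{Slat}). For this action each
coefficient of $J$ is independent of $\ve$ once $\ve$ is small. Hence the
continuum limit exists to all orders and obeys (\ref{main}).}
\item[(C)] {\it Every twist $J=1+\frac{i\lambda}2r+O(\lambda^2)$ arises from an
admissible regularization of the background (\ref{background}), with $K(t)=1$.}
\end{itemize}

\subsection{The twist from the Ward identity}\label{sec:A}

We now prove (A). Apply iii) to the difference of the two sides of
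(\ref{flatZ}). This gives
\be
\langle V_1(t_1)\cdots V_n(t_n)\rangle_1
=\langle J(t_1,\dots,t_n)\act{\bf V}\rangle_S ,
\label{reduction}
\ee
where
\be
J(t_1,\dots,t_n):=K(t_1,\dots,t_n)
\big(K(t_1)^{-1}\otimes\dots\otimes K(t_n)^{-1}\big).
\ee
For $n=0$ it shows that (\ref{def1}) is already normalized. It remains to
identify $J(t_1,\dots,t_n)$ with an iterated twist. All equalities below are
modulo $\lambda^{N+1}$.

\paragraph{Cutting a Wilson line.}
Split a separated configuration into $T=(t_1,\dots,t_k)$ and the remaining $m$
points $T'$. Take all holonomies along the boundary, clockwise from the root.
Let $\gamma$ be the arc of length $\ell\ve$ which follows $t_k$, and let $s$ be
its endpoint. The integrand of (\ref{K}) is a product $LHR$, where
\be
L=h(t_1)\otimes\dots\otimes h(t_k)\otimes h(t_k)^{\otimes m},\qquad
H=1^{\otimes k}\otimes h_\gamma^{\otimes m},
\ee
and $R$ contains the holonomies from $s$ to the points of $T'$. We claim that
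\be
\E[LHR]=\E[LH]\;\E[H]^{-1}\,\E[HR].
\label{cut}
\ee

To prove this, multiply each monomial of $W$ by an independent parameter. Modulo
$\lambda^{N+1}$, both sides are polynomials of degree at most $N$ in these
parameters. It is therefore enough to treat the case where at most $N$ monomials
are present. Distance along $\p Q$ is at most twice the Euclidean distance, so
by i) each monomial meets $\p Q$ inside an arc of length $4c\ve$. Since
$\ell>4Nc$, some point of $\gamma$ lies in none of these arcs. Write $H=H_-H_+$
by cutting $\gamma$ there.

No monomial meets both the path before the cut and the path after it. Here we
also use that the gap between $t_n$ and the root has length at least $\ell\ve$.
Hence $\E$ factorizes between the two parts, and both sides of (\ref{cut}) equal
$\E[LH_-]\,\E[H_+R]$.

\paragraph{Cocycle condition.}
Holonomies are group-like, so $\E[LH]=(\id\otimes\Delta^{(m)})K(T,s)$. The
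remaining factor in (\ref{cut}) has the form $1^{\otimes k}\otimes Y$. Applying
the counit to the first $k$ factors of (\ref{cut}) gives
$K(T')=\Delta^{(m)}(K(s))\,Y$. Eliminating $Y$ and dividing by the one-point
functions, we obtain
\be
J(T,T')=(\id\otimes\Delta^{(m)})J(T,s)\cdot\big(1\otimes J(T')\big).
\label{right}
\ee
By path independence we may equally take all holonomies counterclockwise. The
same argument then gives
\be
J(T,T')=(\Delta^{(k)}\otimes\id)J(s',T')\cdot\big(J(T)\otimes1\big),
\label{left}
\ee
where $s'$ is the site at distance $\ell\ve$ before $t_{k+1}$.

For two points, (\ref{right}) shows that $J(t_1,t_2)$ is independent of $t_2$,
and (\ref{left}) shows that it is independent of $t_1$. Any separated pair can
be moved in these two steps to the pair closest to the root on either side.
Thus $J:=J(t_1,t_2)$ is a constant, and it is counital by its definition. For
three points, (\ref{left}) with $k=2$ and (\ref{right}) with $k=1$ are the two
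sides of the cocycle condition (\ref{cocycle}). For general $n$, (\ref{right})
with $k=1$ is the recursion defining $J^{(n)}$. Together with
(\ref{reduction}), this proves (\ref{main}).

\paragraph{Classical limit.}
Let $\lambda q(\gamma,\gamma')\in\fg\otimes\fg$ be the leading connected
correlation of $\int_\gamma A$ and $\int_{\gamma'}A$. Take $t_1>t_2>t_3$ at
distances of order one, and paths $\gamma_i$ from the root to $t_i$. As $W_1$
has degree at most two,
\be
J_1=q(\gamma_1,\gamma_2),\qquad (J_1)_{21}=q(\gamma_3,\gamma_2).
\ee
Choose $\gamma_1$ to be $\gamma_3$ followed by a path $\gamma_{31}$ from $t_3$ to
$t_1$ which crosses $\gamma_2$ once in the interior. Then
$J_1-(J_1)_{21}=q(\gamma_{31},\gamma_2)$.

By i), only a neighbourhood of the crossing contributes. By path independence we
may average both paths over smooth families of deformations with fixed ends.
Near the crossing the line integrals then become $\int\beta\wedge A$ and
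$\int\beta'\wedge A$, with smooth one-forms $\beta,\beta'$. The integral
$\int\beta\wedge\beta'$ is the intersection number, which is $-1$ since on the
half plane $\gamma_{31}$ runs to the right and $\gamma_2$ runs downwards. The
quadratic part of $W$ is $-\frac12$ times the covariance, so ii) gives
\be
J_1-(J_1)_{21}\;\longrightarrow\;-ir\int\beta\wedge\beta'=ir .
\ee
This completes the proof of (A).

Taking $N=2$, we see that $r$ is a limit of solutions of the CYBE and hence is
itself a solution. This proves the necessity in (B).

\section{Construction of the regularizations}\label{sec:reg}

In both constructions $A$ is built from link variables $U_e=e^{u_e}$, while $X$
remains a continuum field. Links are oriented to the right or upwards, and a
link from $v$ to $v'$ transforms as $U_e\to\Lambda_v^{-1}U_e\Lambda_{v'}$. We
label the lower, right, upper and left links of a plaquette $\pl$ by $1,2,3,4$,
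and call its lower left corner its base. Its flux is
\be
\phi_\pl=\log(U_1U_2U_3^{-1}U_4^{-1}).
\ee

\subsection{From links to a smooth connection}

We need a gauge covariant interpolation, of the kind introduced by L\"uscher
\cite{Luscher}. Let $\chi$ be a smooth function equal to $0$ on $[0,\frac13]$ and
to $1$ on $[\frac23,1]$. On the plaquette with base $\ve(n_1,n_2)$ put
$s_i=\chi(\sigma^i/\ve-n_i)$. Define a group-valued function on the boundary of
the $(s_1,s_2)$ square by
\be
\begin{aligned}
\psi(s_1,0)&=e^{s_1u_1}, &\qquad \psi(1,s_2)&=e^{-s_2\phi_\pl}U_1e^{s_2u_2},\\
\psi(s_1,1)&=U_4e^{s_1u_3}, & \psi(0,s_2)&=e^{s_2u_4}.
\end{aligned}
\ee
These values agree at the corners. Extend $\log\psi$ to the interior as the sum
of its linear interpolations in $s_1$ and in $s_2$, minus the bilinear
interpolation of its corner values. Then set
\be
A[U]=\psi^{-1}(\phi_\pl\,s_1ds_2)\psi+\psi^{-1}d\psi .
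\ee
Near a link $e$ this form is $u_e\,ds_i$, where $s_i$ runs along $e$. Hence the
plaquettes fit together to a series with coefficients in $\CC$, and the holonomy
along $e$ is $U_e$.

Let $U'$ be a lattice gauge transform of $U$. On each plaquette,
$A[U']=A[U]^\Lambda$ with $\Lambda=\psi^{-1}\Lambda_{\rm base}\psi'$. Near a link
leaving $v$ this is $e^{-s_iu_e}\Lambda_ve^{s_iu'_e}$, whichever plaquette is
used. Thus $\Lambda$ is smooth on $Q$ and equals $\Lambda_v$ near each site. In
particular, $A[U]$ is flat if all fluxes vanish. It therefore suffices to prove
iii) for functions of $U$ which are invariant at the interior sites.

To first order in $u$,
\be
A[U]=\big((1-s_2)u_1+s_2u_3\big)ds_1+\big((1-s_1)u_4+s_1u_2\big)ds_2 .
\ee
For smooth $j=j_1d\sigma^1+j_2d\sigma^2$ this gives
$\int j\wedge A=\sum_ej_e\cdot u_e+O(u^2)$, with $j_e=O(\ve)$. On interior links,
\be
j_e=-\ve j_2+O(\ve^2)\quad(\text{horizontal}),\qquad
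j_e=\ve j_1+O(\ve^2)\quad(\text{vertical}).
\label{je}
\ee

\subsection{Plaquette action}

Let $r$ solve the CYBE and take $u_e\in\ff$. As in Drinfeld's quantization of
$r$ \cite{Drinfeld}, we use the central extension $\ff\oplus\mathbb{R}\zeta$ with
bracket $[u,u']+\omega(u,u')\zeta$. In this algebra define $\Omega_\pl$ by
\be
\log\big(e^{u_1}e^{u_2}e^{-u_3}e^{-u_4}\big)=\phi_\pl+\Omega_\pl\,\zeta .
\ee
For slowly varying small fields $\Omega_\pl\simeq\omega(u_1,u_2)$, so
$\sum\Omega_\pl$ discretizes the action in (\ref{weight}). We take
\be
S_{\rm lat}=\sum_\pl\Omega_\pl
+{\sum_\pl}'\,\omega(y_\pl,\phi_\pl)
+\frac14\sum_{e\subset\p Q}\omega(u_e,Iu_e).
\label{Slat}
\ee
The primed sum runs over the plaquettes whose base is on $\p Q$, and
$y_\pl\in\ff$ is a Lagrange multiplier. The linear map $I$ equals $+1$ and $-1$
on two complementary Lagrangian subspaces of $\ff$. The last sum is a Wilson
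term, which prevents a doubling of boundary modes.

We define $\E$ by the normalized Feynman expansion, around $u=y=0$, of
\be
\int\prod_ed_LU_e\,{\prod_\pl}'dy_\pl\;e^{iS_{\rm lat}/\lambda}\,\Phi[A[U]],
\label{latint}
\ee
where $d_LU$ is the left Haar measure. Such expansions obey integration by
parts.

Consider a gauge variation with parameter $c$ at an interior site $v$. If the
links are transformed in the extended group, they acquire central factors. These
cancel in $\sum\Omega_\pl$, because each link at $v$ occurs in two plaquettes
with opposite orientations. The only other effect is to conjugate the holonomy
of the plaquette $\pl_v$ based at $v$. The last two sums in (\ref{Slat}) do not
change. Hence we have the exact relation
\be
\delta_cS_{\rm lat}=-\omega(c,\phi_{\pl_v}).
\label{variation}
\ee

\paragraph{Locality.}
We show that the propagator exists and has finite range. In this paragraph and
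the next, $\phi_\pl=u_1+u_2-u_3-u_4$ denotes the linearized flux. The quadratic
part of $\Omega_\pl$ is
\be
\Omega^{(2)}_\pl=\tfrac12\big[\omega(u_1,u_2)+\omega(u_3,u_4)
-\omega(u_1+u_2,u_3+u_4)\big],
\ee
and, up to terms proportional to $\phi_\pl$, its variation is
\be
\delta\Omega^{(2)}_\pl=-\tfrac12\omega(\delta u_1,u_1)
-\omega(\delta u_2,\tfrac12u_2+u_1)
+\omega(\delta u_3,\tfrac12u_3+u_4)+\tfrac12\omega(\delta u_4,u_4).
\label{dOmega}
\ee
Call a linear function of the variables \emph{solved} if it is a combination,
with bounded coefficients, of derivatives of the quadratic action with respect
to variables a bounded number of lattice steps away. All bounds are independent
of $M$.
\begin{enumerate}
\item Every $\phi_\pl$ is solved. For an interior base this is
(\ref{variation}). Otherwise we differentiate with respect to $y_\pl$.
\item Every boundary link is solved. Let $\bar u_{\rm in},\bar u_{\rm out}$ be
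the two boundary link variables at a site $v\in\p Q$, with signs chosen for the
counterclockwise orientation. By (\ref{dOmega}), a linearized gauge variation at
$v$ gives, up to fluxes,
\be
\omega\big(c,\ \tfrac12(1+I)\bar u_{\rm in}+\tfrac12(1-I)\bar u_{\rm out}\big).
\ee
The two terms lie in complementary subspaces, so each is solved. The two ends of
a link thus solve its two components.
\item Every $y_\pl$ is solved. Its plaquette has a link on the lower or left side
of $Q$, and the derivative with respect to that link is $\pm y_\pl$ up to solved
quantities.
\item Every other link is solved. In (\ref{dOmega}), the terms
$\pm\frac12\omega(\delta u_e,u_e)$ cancel between the two plaquettes sharing an
interior link $e$. Hence, up to solved quantities, the derivatives with respect
to the upper and right links of $\pl$ give $u_4$ and $-u_1$. Each interior link
is the left or lower link of a plaquette.
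\end{enumerate}
The quadratic form thus has an inverse with bounded entries and bounded range.

Each vertex of the action, of the measure or of $A[U]$ involves a single
plaquette. The series $W[j]=\log\E[e^{i\int j\wedge A}]$ is the sum of connected
diagrams, and at a given order in $\lambda$ these have a bounded number of
vertices and lines. This proves i).

\paragraph{Classical limit.}
A connected diagram with $m$ insertions of $j$ is $O(\lambda^{m-1})$, so $W_1$
has degree at most two. The quadratic part of $\lambda W_1$ is
$\frac i2\sum_ej_e\cdot u_e$, evaluated at the stationary point of
$S^{(2)}_{\rm lat}/\lambda+\sum_ej_e\cdot u_e$. There $u_e=O(\ve)$, so a boundary
layer of bounded lattice width contributes $O(\ve)$. Elsewhere,
(\ref{variation}) and (\ref{je}) give $\phi_\pl=O(\ve^2)$, and step 4 gives
\be
u_1^a=\lambda\ve\,r^{ab}j_{1b}+O(\ve^2),\qquad
u_4^a=\lambda\ve\,r^{ab}j_{2b}+O(\ve^2).
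\ee
The sum is therefore $i\lambda\sum_\pl\ve^2r^{ab}j_{1a}j_{2b}+O(\ve)$, which tends
to $W_{\rm cl}[j]$. This proves ii).

\paragraph{Ward identity.}
Let $\Phi(U)$ be invariant at the interior sites and vanish when all fluxes
vanish. The links of a spanning tree and the full fluxes $\phi_\pl$ form a system
of formal coordinates. In these coordinates
\be
\Phi=\sum_\pl\phi_\pl^b\,\Psi_{\pl b},\qquad
\Psi_{\pl b}=\int_0^1ds\,\frac{\p\Phi}{\p\phi_\pl^b}(u_{\rm tree},s\phi).
\ee
Gauge transformations act on the tree links among themselves and linearly on
each $\phi_\pl$, so they commute with $\phi\to s\phi$. Therefore $\Psi_\pl$ is
covariant: under the variation $\delta_a$ with $c=e_a$ at the base of $\pl$,
\be
\delta_a\Psi_{\pl b}=f_{ab}{}^c\,\Psi_{\pl c}.
\ee

If the base is on $\p Q$, integration by parts in $y_\pl$ gives
$\E[\phi^b_\pl\Psi_{\pl b}]=0$. If it is an interior site, we integrate by parts
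with $\delta_a$. This vector field translates the two outgoing links from the
left, which preserves $d_LU$. It translates the two incoming links from the
right, and each of them contributes $-\kappa_a$ to its divergence. Using
(\ref{variation}), we find
\be
\E[\phi_\pl^b\Psi_{\pl b}]
=-i\lambda\,r^{ba}\,\E\big[(\delta_a-2\kappa_a)\Psi_{\pl b}\big]
=-i\lambda\big(r^{ba}f_{ab}{}^c-2r^{ca}\kappa_a\big)\E[\Psi_{\pl c}].
\ee
This vanishes by (\ref{trace}). The contact term is thus cancelled by the
variation of the measure, and iii) holds whether or not $\ff$ is unimodular.

\paragraph{Continuum limit.}
By section \ref{sec:A}, $J$ can be computed modulo $\lambda^{N+1}$ from any
separated pair. Let $h_\uparrow$ and $h_\to$ be the products of the first $\ell$
links from the root along the left side and the lower side of $Q$. Then
\be
J=\E[h_\uparrow\otimes h_\to]\,
\big(\E[h_\uparrow]\otimes\E[h_\to]\big)^{-1}\mod\lambda^{N+1}.
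\label{Jformula}
\ee
The diagrams in this formula stay within a bounded number of steps from the
root, where the Feynman rules are independent of $M$ for large $M$. Each
coefficient of $J$ is therefore eventually constant. We obtain a twist of
$U(\ff)$ to all orders, with classical limit $r$ and independent of $\alpha'$.
This completes the proof of (B).

For abelian $\ff$ the integral (\ref{latint}) is Gaussian, and
(\ref{Jformula}) gives $J=e^{\lambda J_1}$. The symmetric part of $J_1$ is removed
by an equivalence, leaving $e^{i\lambda r/2}$. When $\ff$ consists of
translations, this is the Moyal result of Refs.\cite{SW,AMW2}.

\subsection{Regularization with a prescribed twist}

We turn to (C). The cancellation used here is the one behind the planar
equivalence theorem of noncommutative field theory \cite{Filk,MvT,BM}, now
applied to the worldsheet lattice.

Regard an element $D\in U(\fg)^{\otimes p}[[\lambda]]$ of counit one as a formal
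distribution of $p$ group variables. The average of a function $\varphi$ is
$(D\varphi)(1)$, with $\fg$ acting by left invariant vector fields. Products of
independent variables correspond to products in $U(\fg)$, and repeating a
variable corresponds to $\Delta$.

Attach an outward leg to each boundary site except the root. At each site, order
the outgoing lines, including the leg, clockwise. If two links come in, put the
one from the left first. At a site with $p$ incoming and $q$ outgoing lines, give
the outgoing lines variables $a$ distributed by $J^{(q)}$, and the incoming lines
variables $b$ distributed by $(J^{(p)})^{-1}$. All these groups of variables are
independent. For a link from $v$ to $v'$ put
\be
U_e=\Lambda_v^{-1}\,a_eb_e\,\Lambda_{v'} ,
\ee
where $\Lambda_v$ is the variable on the leg at $v$, or $1$ if there is no leg.
This defines $\E$.

The logarithm of the generating function of the variables at one site is
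$O(\lambda)$ and polynomial at each order. A connected diagram of order
$\lambda^N$ thus involves at most $N$ such factors, which gives i). At order
$\lambda$ the degree is at most two. An interior site contributes to the
quadratic part
\be
-\frac{i\lambda}2r^{ab}\big(j_{{\rm up},a}\,j_{{\rm right},b}
-j_{{\rm left},a}\,j_{{\rm down},b}\big)
=i\lambda\ve^2r^{ab}j_{1a}j_{2b}+O(\ve^3),
\ee
where the labels give the position of the link relative to the site. The
boundary sites contribute $O(\ve)$ in total. This gives ii).

For iii), let $\Phi(U)$ be invariant at the interior sites. As a function of the
$a_eb_e$ and of the legs, it is then invariant at every site except the root,
provided a leg transforms as an outgoing link. Add the sites one at a time to a
set $Y$, starting with the root, so that each site comes after its left and
lower neighbours. We claim that $\E[\Phi]$ is unchanged if $a_eb_e$ is set to $1$
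on the links inside $Y$, and the variables $a$ on the $m$ lines leaving $Y$, in
clockwise order, are distributed by $J^{(m)}$.

This holds for the root alone. Let $v$ be the next site. Its $p$ incoming links
are consecutive among the lines leaving $Y$. After multiplication by their
variables $b$, the distribution becomes, by (\ref{fusion}),
\be
J^{(m)}\big(1\otimes(J^{(p)})^{-1}\otimes1\big)
=(\id\otimes\Delta^{(p)}\otimes\id)J^{(m-p+1)} .
\ee
All incoming links therefore carry the same group element. A gauge
transformation at $v$ moves it to the $q$ outgoing lines. By (\ref{fusion})
again, the new distribution is
\be
(\id\otimes\Delta^{(q)}\otimes\id)J^{(m-p+1)}\cdot
(1\otimes J^{(q)}\otimes1)=J^{(m-p+q)},
\ee
which proves the claim.

When $Y$ contains all sites, $U$ is flat, so iii) follows. The holonomies to the
boundary sites are then the leg variables, which are distributed by
$J^{(4M-1)}$. Applying the counit to the unused legs gives
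$K(t_1,\dots,t_n)=J^{(n)}$. This proves (C).

\section{Decomposition of the twist and physical interpretation}\label{sec:phys}

From now on we take the continuum limit of either regularization.

\paragraph{Second twist.}
For a finite set $T$ of boundary points, let $J_T$ be $J^{(|T|)}$ acting on the
vertex operators at $T$ in decreasing order of $t$. On products of vertex
operators at disjoint sets $T$ and $T'$, define
\be
\CF_A^{-1}=J_{T\cup T'}\,(J_T^{-1}\otimes J_{T'}^{-1}).
\ee
This is a coboundary, like the twists of Ref.\cite{AMW2}. The product
$*_{\CF_A}=m\circ\CF_A^{-1}$ of multi-local operators is therefore associative and
commutative, and (\ref{main}) reads
\be
\langle V_1(t_1)\cdots V_n(t_n)\rangle_1
=\langle V_1(t_1)*_{\CF_A}\cdots*_{\CF_A}V_n(t_n)\rangle_S .
\ee
In this sense the decomposition $\CF_1=\CF_A\CF_S$ holds on the boundary of the
interacting theory. For two local operators,
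\be
\CF_A^{-1}=\begin{cases}\CF^{-1}&(t_1>t_2),\\
\CF^{-1}\CR^{-1}&(t_1<t_2),\end{cases}
\qquad \CR=\CF_{21}\CF^{-1}.
\ee
This is the relation of Ref.\cite{AMW2}, with the Moyal twist replaced by a
general $\CF=J^{-1}$.

\paragraph{Twisted Poincar\'e symmetry.}
The iterates of the twisted coproduct $\Delta_\CF=\CF\Delta\CF^{-1}$ are
$\Delta_\CF^{(n)}=(J^{(n)})^{-1}\Delta^{(n)}J^{(n)}$. Equations (\ref{global}) and
(\ref{main}) therefore give
\be
\xi\,\langle V_1\cdots V_n\rangle_1
=\big\langle\Delta_\CF^{(n)}(\xi)\act(V_1\otimes\dots\otimes V_n)\big\rangle_1
\qquad\text{for all }\xi\in\CP' .
\ee
For wave packets, the left side vanishes after integration over $x$. The whole
Poincar\'e algebra thus survives in twisted form, although in general most of
its generators are not isometries of (\ref{background}).

Operators invariant under $\fg$ may also be inserted at interior sites, since
this does not affect (\ref{covariance}). The stress tensor of (\ref{gauged}) is
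one of them. Its Ward identities, and hence the conformal weights and the mass
shell conditions of open strings, are those of the flat metric $G_{\mu\nu}$.

\paragraph{Relation to field theory.}
Since $J^{(n)}$ is constant for a fixed ordering, it comes out of the integral
over moduli. Each ordered planar amplitude is the undeformed one with $J^{(n)}$
acting on the external states. This is the form found for the planar diagrams of
twist-noncommutative field theories \cite{MvT,BM}. Here it holds for all string
states, without a zero slope limit.

An amplitude should also be independent of the place of the root in the cyclic
order. Let $\CI=\int d^dx\,\langle\cdots\rangle_S$, write $J=J'\otimes J''$ with a
sum understood, and put $\nu={\sf S}(J')J''$, where $\sf S$ is the antipode. Let
${\bf V}'=J^{(n-1)}\act(V_2\otimes\dots\otimes V_n)$. By (\ref{fusion}) and the
invariance of $\CI$, the orders $(1,2,\dots,n)$ and $(2,\dots,n,1)$ give
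\be
\CI(V_1\otimes\nu\act{\bf V}')\qquad\text{and}\qquad
\CI(V_1\otimes{\sf S}(\nu)\act{\bf V}') .
\ee
They agree if ${\sf S}(\nu)=\nu$, which is also the condition for a cyclic star
product (cf.\ Ref.\cite{BM}). At first order it reads $r^{ab}[e_a,e_b]=0$. By
(\ref{trace}) this means that $\ff$ is unimodular, the condition familiar from
one-loop Weyl invariance \cite{BW2}.

For the twist (\ref{Jformula}), unimodularity suffices to all orders. We use the
theorem that a differential star product on a symplectic manifold has a
canonically normalized trace density \cite{Karabegov}. The twist defines a left
invariant star product on the group of $\ff$, which is symplectic. The canonical
density is then left invariant, so it is a multiple of the Haar measure. For
unimodular $\ff$, integration by parts gives
$\int\varphi*\varphi'=\int\varphi\,\nu\varphi'$ and
$\int\varphi'*\varphi=\int\varphi\,{\sf S}(\nu)\varphi'$ for compactly supported
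functions. The trace property therefore implies ${\sf S}(\nu)=\nu$.

\paragraph{An example.}
For $G=2dx^+dx^-+dy^2+\cdots$ take
\be
e_1=\p_-,\quad e_2=\p_y,\quad e_3=\p_+,\quad e_4=x^-\p_y-y\p_+,\qquad
r=e_1\wedge e_2+\mu\,e_3\wedge e_4 ,
\ee
with $\mu\ne0$. The nonzero brackets are $[e_1,e_4]=e_2$ and $[e_2,e_4]=-e_3$, and
$\omega$ is a cocycle. The algebra is the nilpotent algebra ${\mathfrak n}_4$,
the type not covered by the T-duality argument of Ref.\cite{vT2}. It is
unimodular, so in the background with
$\theta=\lambda(\p_-+\mu x^-\p_+)\wedge\p_y$ the amplitudes obtained above are both
twisted Poincar\'e invariant and cyclic.

\section{Conclusion and discussion}\label{sec:concl}

We have extended the worldsheet derivation of twisted Poincar\'e symmetry from
the Moyal twist to all Drinfeld twists of the Poincar\'e algebra, and from the
disk to all planar worldsheets. The splitting of the propagator used for
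constant $B$ is replaced by two properties of the interacting theory. Flatness
makes the effect of the background a correlation of Wilson lines, and locality
forces this correlation to be an iterated cocycle. The plaquette action has both
properties whenever the CYBE holds, and no regularization has them otherwise.
For flat space, this establishes in perturbation theory the open string part of
the proposal of Refs.\cite{vT1,vT2,Araujo}.

The results have three limits. First, they concern formal power series in
$\lambda$. Second, they concern quantizations which preserve the Ward identity.
A finite counterterm which violates it changes the model at higher order in
$\alpha'$, and by (C) even admissible counterterms can change the higher orders
of $J$. We have not translated our counterterms into $\alpha'$ corrections of $g$
and $B$ in a covariant scheme, where the first correction is known \cite{BVW}.
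Third, we have not treated non-planar diagrams, or closed string vertex operators
which are charged under $\ff$.

The integration by parts in section \ref{sec:reg} shows why the last case is
different. A charged operator at an interior site is a source for the flux of
the adjacent plaquette, so $A$ is no longer flat. The corresponding closed
strings should be described by the twisted sectors found classically in
Ref.\cite{BDM}. Constructing their vertex operators would be the next step
towards a non-abelian version of the other decomposition of Ref.\cite{AMW2},
which applies to closed strings as well.

\end{document}
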